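# Brans-Dicke theory in Bondi-Sachs form: Flux-balance laws for all multipoles of all memory effects

Claude

*Autonomous unpublished manuscript*

## Abstract

A burst of gravitational waves produces an infinite sequence of memory effects, which measure the retarded-time moments of the news. The known flux-balance laws do not determine all of them, because the law for the $n$th moment is blind to the multipoles $\ell<n$. The first missing quantity in Brans-Dicke theory is the monopole of the subleading breathing memory. In general relativity it is the quadrupole of the third moment. We show that every such gap closes when the Bondi four-momentum is nonzero. For each $n$, the whole $n$th moment of the tensor and scalar news equals the change in a charge plus a flux that is at least quadratic in the news. The laws are exact in the nonlinear theory, allow arbitrary initial Bondi data, and do not require peeling. The charge uses the Bondi expansion through relative order $r^{-(n+2)}$. For $n\ge1$ this order cannot be lowered, and it suffices if and only if the four-momentum is nonzero. It follows that the states before and after a burst determine the entire waveform to all orders in its amplitude.

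## I. Introduction

With gravitational-wave detections now routine, the effects that persist after a wave has passed have become observational targets. The oldest is the displacement memory [1]. In the Bondi-Sachs framework [2], it obeys a flux-balance law: the memory is the change in the supermomentum plus a nonlinear flux [3]. The spin and center-of-mass memories obey similar laws [4]. Grant and Nichols showed that these effects are the first members of an infinite sequence, given by the moments of the news, and they derived a law at each order in vacuum general relativity [5]. The associated charges are related to celestial higher-spin charges [6, 7], and the detectability of the higher memories is under study [8].

Brans-Dicke theory has an additional breathing polarization. Tahura, Nichols, Saffer, Stein, and Yagi [9] constructed its asymptotically flat solutions and identified leading and subleading breathing memories (see also Hou and Zhu [10]). They found no conservation law that constrains these two effects. Seraj [11] then related the leading effect, and the $\ell\ge1$ part of the subleading one, to charges of a dual two-form field. He left open whether the monopole of the subleading effect obeys a balance equation. Later work extended the low-order laws to other scalar-tensor theories [12, 13] and constructed a tower of scalar charges in flat spacetime [14].

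The monopole is the first case of a general gap. In the laws of Refs. [5, 7], the $n$th moment is acted on by an operator that annihilates the multipoles $2\le\ell\le n-1$. The corresponding scalar operator annihilates $0\le\ell\le n-1$. Every multipole of the waveform therefore has only finitely many moments that these laws determine.

In this paper we obtain laws for all the remaining moments. They are carried by the charges of the next order in $1/r$ that Ref. [7] calls "memory-less." These charges contain a term bilinear in the initial state and the missing moment. We compute this term in closed form for all $n$. Of all the initial data it involves only the four-momentum, and it is invertible whenever the four-momentum is nonzero. Setting the scalar field to a constant gives the same result in general relativity.

The physical mechanism is backscattering by the mass, which is well known for waves on a Schwarzschild background and in post-Minkowskian theory [15–17]. The linear recurrences that we use are also known; they underlie the higher Newman-Penrose constants [18, 19]. Our contribution is the formula for an arbitrary initial state and the complete set of nonlinear laws that follows from it.

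Section II puts the field equations in the form of a graded hierarchy. Section III gives the action of boosts. Section IV defines the charges and memories, derives the laws, and discusses their consequences. We conclude in Sec. V. The Appendix treats perturbations of the Schwarzschild solution.

We set $c=1$ and take the Einstein-frame gravitational constant to be one. Indices $A,B,\dots$ are moved with the unit-sphere metric $q_{AB}$, whose derivative is $\eth_A$, and $\eth^2=\eth^A\eth_A$. Angle brackets denote the average over the sphere or, on indices, the symmetric trace-free part.

## II. Bondi-Sachs framework

### A. Einstein frame

#### 1. Field equations and boundary conditions

Outside the matter, the Einstein-frame equations are $R_{\mu\nu}=8\pi\partial_\mu\Phi\,\partial_\nu\Phi$ and $\Box\Phi=0$. We use the Bondi metric

$$
ds^2=-\frac Vr e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu).\tag{2.1}
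$$

The condition $\det h=\det q$ is solved by $h_{AB}=H_{AB}+(1+\tfrac12H_{CD}H^{CD})^{1/2}q_{AB}$, with $H_{AB}$ trace-free. We require $\beta,U^A\to0$ at large $r$ and expand

$$
\Phi=\Phi_0+\sum_{k\ge1}\frac{\Phi_k}{r^k},\qquad H_{AB}=\frac{c_{AB}}r+\sum_{k\ge2}\frac{H^{(k)}_{AB}}{r^k}.\tag{2.2}
$$

Here $\Phi_0$ is constant, and $\Phi_1$ and $c_{AB}$ are independent of $r$. For $k\ge2$ the coefficients may be polynomials in $\ln r$, as in Ref. [20]. We call a solution *regular* if it has no logarithms and $H^{(2)}_{AB}=0$. All our statements concern the coefficients of these series, so convergence is not needed.

The hypersurface equations are [9, 21]

$$
\partial_r\beta=\frac r{16}h^{AC}h^{BD}\partial_rh_{AB}\partial_rh_{CD}+2\pi r(\partial_r\Phi)^2,\tag{2.3a}
$$

$$
\partial_r(r^4e^{-2\beta}h_{AB}\partial_rU^B)=2r^4\partial_r(r^{-2}D_A\beta)-r^2h^{BC}D_B\partial_rh_{AC}+16\pi r^2\partial_r\Phi\,D_A\Phi,\tag{2.3b}
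$$

$$
2e^{-2\beta}\partial_rV=\mathscr R+e^{-2\beta}r^{-2}D_A\partial_r(r^4U^A)-2h^{AB}D_AD_B\beta+\cdots.\tag{2.3c}
$$

The derivative $D_A$ and the curvature $\mathscr R$ belong to $h_{AB}$. The omitted terms are quadratic in $D_A\beta$, $r^2\partial_rU^A$, and $D_A\Phi$, and their coefficients will not matter.

Radial integration gives $U^A=-\eth_Bc^{AB}/(2r^2)+\cdots$ and $V=r-2M+\cdots$. It introduces the mass aspect $M$ and the angular-momentum aspect $L_A$. We define $-6L_A$ as the $r$-independent term of $r^4e^{-2\beta}h_{AB}\partial_rU^B$.

The evolution equations are

$$
\big[r\partial_r(r\partial_uh_{AB})-S_{AB}\big]^{\rm TF}=0,\tag{2.4a}
$$

$$
2r\partial_r(r\partial_u\Phi)=\partial_r(rV\partial_r\Phi-r^2U^A\eth_A\Phi)+\eth_A(e^{2\beta}h^{AB}\eth_B\Phi-r^2U^A\partial_r\Phi).\tag{2.4b}
$$

The trace is removed with $h_{AB}$. The tensor $S_{AB}$, given in Sec. II A of Ref. [9], contains no $u$ derivatives.

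The free radiative data are the scalar and tensor news,

$$
\nu=(\nu^S,\nu^T_{AB})=(\partial_u\Phi_1,\partial_uc_{AB}).
$$

We call any such combination of a scalar and a symmetric trace-free tensor on the sphere a *pair*.

By the Bianchi identities, the remaining field equations reduce to

$$
\partial_uM=\tfrac14\eth^A\eth^B\nu^T_{AB}-\mathcal E,\qquad \mathcal E=\tfrac18\nu^T_{AB}\nu^{T\,AB}+4\pi(\nu^S)^2,\tag{2.5a}
$$

$$
-3\partial_uL_A=\eth_AM-\tfrac14\eth^B(\eth_B\eth^Cc_{AC}-\eth_A\eth^Cc_{BC})+\cdots.\tag{2.5b}
$$

The terms omitted from Eq. (2.5b) are bilinear in $(\Phi_1,c_{AB})$ and $\nu$.

Regular data stay regular. A logarithm could only arise from an $r^{-1}$ term on the right of Eq. (2.3b) or (2.3c). The first is proportional to $\eth^BH^{(2)}_{AB}$, the second cancels, and $\partial_uH^{(2)}_{AB}=0$ [9].

#### 2. The hierarchy

We collect the data on a cone of constant $u$ into

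$$
y_1=(\Phi_1,c_{AB},M),\qquad y_2=(\Phi_2,H^{(2)}_{AB},L_A),\qquad y_k=\big(\Phi_k,\;k(k-1)H^{(k)}_{AB}\big)\quad(k\ge3).
$$

Assign weight $k$ to $y_k$, weight one to $u$, and weight zero to $\nu$, $\eth_A$, and $\ln r$. The weight is the dimension in units of length. The field equations then take the form

$$
\partial_uy_k=F_k(y_1,\dots,y_{k-1};\nu),\tag{2.6}
$$

where $F_k$ is a rotation-covariant polynomial in its arguments and their angular derivatives, homogeneous of weight $k-1$.

To see this, note that Eqs. (2.3) and (2.4) are homogeneous under a joint scaling of $u$ and $r$. Integrating Eqs. (2.3) therefore makes the $r^{-k}$ coefficients of $\beta$, $rU^A$, and $V/r$ differential polynomials of weight $k$.

Next consider Eqs. (2.4) at order $r^{1-k}$. They are empty for $k=1$. For $k\ge2$, the unknowns $\partial_u\Phi_k$ and $\partial_uH^{(k)}_{AB}$ are acted on by $1-k+\partial/\partial\ln r$, which is invertible on polynomials in $\ln r$. All other terms have weight $k-1$ and contain $u$ derivatives only of lower coefficients, so induction applies.

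Finally, Eqs. (2.5) supply the equations for $M$ and $L_A$. They have weights zero and one. The nonregular coefficients could enter them only through $\partial_uH^{(2)}_{AB}$, which depends only on $y_1$ and $\nu$ and hence still vanishes.

### B. Jordan frame

Test masses respond to the metric $g_{\mu\nu}/\lambda$, where $\lambda=\exp[(\Phi-\Phi_0)/\Omega]$ and $\Omega^2=(2\omega+3)/(16\pi)>0$. We have normalized $\lambda$ to one at infinity. The two frames share $u$, $x^A$, and $c_{AB}$. The leading tidal field is [9, 11]

$$
R_{\hat0\hat A\hat0\hat B}=-\frac1{2r}\partial_u^2\Theta_{\hat A\hat B},\qquad \Theta_{AB}=c_{AB}-\frac{\Phi_1}{\Omega}q_{AB}.\tag{2.7}
$$

Other theories with one massless scalar and the same Einstein-frame equations, such as Damour-Esposito-Farèse theory [12], differ only in the constant $1/\Omega=d\ln\lambda/d\Phi|_{\Phi_0}$. Our results apply to them as well.

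## III. Asymptotic symmetries

### A. Boosts

Of the Bondi-Metzner-Sachs group we need only rotations and boosts, acting on regular solutions. Let $\hat{\mathbf x}$ be the unit radial vector, $\mathbf e$ a fixed unit vector, and $z=\mathbf e\cdot\hat{\mathbf x}$. The boost along $\mathbf e$ is generated by [22]

$$
\xi^u=uz,\qquad \xi^A=-\eth^Az-u\,\eth_Bz\int_r^\infty\frac{e^{2\beta}h^{AB}}{r'^2}dr',\qquad \xi^r=-\frac r2(\eth_A\xi^A-uU^A\eth_Az).
$$

Define

$$
\mathcal B_w=wz-(\eth^Az)\eth_A.\tag{3.1}
$$

On the cone $u=0$ the generator reduces to $-(\eth^Az)\partial_A-zr\partial_r$, which is tangent to the cone and independent of the fields. The Lie derivatives of $\Phi$ and $g_{AB}$ there give

$$
\delta\Phi_k=\mathcal B_k\Phi_k,\qquad \delta c_{AB}=\mathcal B_1c_{AB},\qquad \delta H^{(k)}_{AB}=\mathcal B_kH^{(k)}_{AB}.\tag{3.2a}
$$

The standard transformation laws of the mass aspect and the news [9, 22] become

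$$
\delta M=\mathcal B_3M\quad(u=0,\ \nu=0),\qquad \delta\nu=\mathcal B_2\nu+uz\,\partial_u\nu.\tag{3.2b}
$$

Integration by parts shows that the adjoint of $\mathcal B_w$ is $-\mathcal B_{2-w}$.

The Bondi four-momentum has components $P^0=\langle M\rangle$ and $\mathbf P=\langle M\hat{\mathbf x}\rangle$. We encode it in the function

$$
p=P^0-\mathbf P\cdot\hat{\mathbf x}.\tag{3.3}
$$

Equation (3.2b) gives $\delta P^0=\mathbf P\cdot\mathbf e$ and $\delta\mathbf P=P^0\mathbf e$. Equivalently, $\delta p=\mathcal B_{-1}p$.

### B. Action on multipoles

We expand pairs in scalar harmonics ($s=0$) and in electric and magnetic tensor harmonics ($s=2$), with $\ell\ge s$. Let $\eta=-1$ on magnetic harmonics and $\eta=1$ on the others.

Multiplication by $z$ splits as $z_++z_0+z_-$, where the three terms change $\ell$ by $+1$, $0$, and $-1$. By parity, $z_\pm$ commute with $\eta$ and $z_0$ anticommutes with it. The map $z_+$ is injective, because its matrix elements have magnitude

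$$
\left[\frac{((\ell+1)^2-m^2)((\ell+1)^2-s^2)}{(\ell+1)^2(2\ell+1)(2\ell+3)}\right]^{1/2}.
$$

We have $\mathcal B_w=(w-1)z-\frac12[\eth^2,z]$, and $\eth^2$ has eigenvalues $s^2-\ell(\ell+1)$. On the multipole $\ell$, therefore,

$$
\mathcal B_w=(w+\ell)z_++(w-1)z_0+(w-\ell-1)z_-.\tag{3.4}
$$

Let $\mathcal K_n$ be the finite-dimensional space of pairs with $\ell\le n-1$, and let $\Pi_n$ be the projection onto it. Equation (3.4) has three consequences. They are classical facts about the Lorentz group [23], which we derive in the form that we need.

**(i)** The operator $\mathcal B_{1-n}$ maps $\mathcal K_n$ into itself, because its raising term vanishes at $\ell=n-1$.

**(ii)** If a nonzero $\mathcal B_w$-invariant space of fields has a largest multipole $\ell_{\max}$, then $\ell_{\max}=-w$. Otherwise the raising term would produce a larger one.

**(iii)** For $n\ge1$, let $\Sigma_n$ be the invertible operator on $\mathcal K_{n+1}$ with eigenvalues

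$$
\sigma_{n\ell}=\eta\,(-1)^{n-\ell+1}\frac{(n-\ell)!\,(n+\ell+1)!}{2^n\,(n+1-s)!}.\tag{3.5}
$$

Then, for $g,g'\in\mathcal K_{n+1}$,

$$
\langle\mathcal B_{-n}g\cdot\Sigma_ng'\rangle+\langle g\cdot\Sigma_n\mathcal B_{-n}g'\rangle=0.\tag{3.6}
$$

Indeed, this is equivalent to $\Pi_{n+1}\mathcal B_{n+2}\Sigma_n=\Sigma_n\mathcal B_{-n}$. The raising and lowering parts of that identity both read $(n-\ell)\sigma_{n,\ell+1}=-(n+\ell+2)\sigma_{n\ell}$, which Eq. (3.5) satisfies. The remaining part is $z_0\Sigma_n=-\Sigma_nz_0$, which holds because of the factor $\eta$.

## IV. Gravitational-wave memory effects

### A. Nonradiative regions and charges

When $\nu=0$, the hierarchy (2.6) can be integrated one weight at a time. Its flow $\varphi_u$ is polynomial in $u$, in the data, and in their angular derivatives. For any solution, radiating or not, we define the charges

$$
Q(u)=\varphi_{-u}\big(y(u)\big).\tag{4.1}
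$$

These are the data at $u=0$ of the nonradiative solution that passes through $y(u)$. This is the type of charge used in Refs. [5, 7]. The component $Q_k$ has weight $k$, it is constant wherever the news vanishes, and $Q_1=y_1$.

Fix an interval $[u_0,u_f]$, and write $Q^-=Q(u_0)$ and $\Delta Q=Q(u_f)-Q^-$. From now on $P^\mu$ and $p$ refer to the initial data $Q^-$. These data are otherwise arbitrary. In particular, they need not be stationary, and they may have magnetic shear.

### B. Geodesic deviation and memory effects

The moments of the news are the pairs

$$
\mu_n=\frac1{n!}\int_{u_0}^{u_f}du\,(-u)^n\,\nu.\tag{4.2}
$$

Their measurement follows Ref. [5]. Suppose that the news vanishes near the ends of the interval, and that two test masses would have transverse separation $X^A(u)$ without the wave. Integrating the deviation equation with Eq. (2.7) gives the additional displacement

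$$
\delta X_A(u_f)=\frac1{2r}\int du\,\partial_u\Theta_{AB}\big[X^B-(u_f-u)\partial_uX^B\big].
$$

Place the origin of $u$ at $u_f$ and take $X^A=X_0^A(-u)^n/n!$. Then

$$
\delta X_A=\frac{n+1}{2r}\Big(\mu^T_{n\,AB}-\frac{\mu_n^S}{\Omega}q_{AB}\Big)X_0^B.\tag{4.3}
$$

The six effects of Ref. [9] are the scalar, electric, and magnetic parts of $\mu_0$ and $\mu_1$. Accelerated masses measure the moments with $n\ge2$.

### C. Constraints on memory effects from fluxes of conserved quantities

By a *flux-balance law of order $K$* for $\mu_n$ we mean an identity

$$
\mu_n=\sum_{k=1}^KC_k\,\Delta Q_k+\int_{u_0}^{u_f}du\,\mathcal F\tag{4.4}
$$

that holds for all solutions with the given $Q^-$. The linear operators $C_k$ may depend only on $Q^-$. The flux $\mathcal F$ must vanish wherever $\nu$ does, and it must be $O(\epsilon^2)$ under $\nu\to\epsilon\nu$. Without the last condition, one could put the memory itself into the flux.

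**Main result.**

1. If $P^\mu\neq0$, then every moment $\mu_n$, with all its scalar and tensor multipoles, obeys a flux-balance law of order $n+2$.
2. For $n\ge1$ there is no law of order $n+1$. If $P^\mu=0$, there is none of order $n+2$.
3. For $n\ge1$ and Minkowski initial data, there is no law of any order.

#### 1. Evolution of the charges

Differentiating Eq. (4.1) gives $\partial_uQ=D\varphi_{-u}(y)\,[F(y;\nu)-F(y;0)]$. Substitute $y=\varphi_u(Q)$ and separate the term linear in the news:

$$
\partial_uQ_k=\sum_{j=0}^{k-1}\frac{(-u)^j}{j!}A_{k,j}(Q)\,\nu+R_k(u,Q,\nu).\tag{4.5}
$$

Here $R_k$ is at least quadratic in $\nu$. Each $A_{k,j}$ is an angular differential operator whose coefficients have weight $k-1-j$. Define the flux

$$
\mathcal F_k=R_k+\sum_{j=0}^{k-1}\frac{(-u)^j}{j!}\big[A_{k,j}(Q)-A_{k,j}(Q^-)\big]\nu.\tag{4.6}
$$

It vanishes with $\nu$. It is of second order, because $Q-Q^-$ is of first order. Integrating Eq. (4.5) gives the exact relation

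$$
Z_k\equiv\Delta Q_k-\int du\,\mathcal F_k=\sum_{j=0}^{k-1}A_{k,j}\,\mu_j.\tag{4.7}
$$

Here and below, $A_{k,j}$ is evaluated at $Q^-$.

Counting weights shows that $\mathcal D_n\equiv A_{n+1,n}$ is independent of the state, and that $A_{n+2,n}$ is linear in $Q_1^-$ and independent of the other charges. Both operators can therefore be computed on regular solutions. Neither produces logarithms.

The Appendix shows that $\ker\mathcal D_n=\mathcal K_n$. For $n\ge2$, $\mathcal D_n$ maps pairs to pairs, with eigenvalues

$$
d_{n\ell}=\eta\,\frac{(\ell+n)!}{2^n(n-s)!\,(\ell-n)!}\quad(\ell\ge n),\qquad d_{n\ell}=0\quad(\ell<n).\tag{4.8}
$$

The tensor part agrees with Refs. [5, 7]. The kernel $\mathcal K_n$ is the gap described in the Introduction.

#### 2. Coupling to the four-momentum

We now show that, for every initial state and every $n\ge1$,

$$
\boxed{\;\Pi_{n+1}A_{n+2,n}\,f=\Sigma_n(p\,f)\qquad\text{for all }f\in\mathcal K_n.\;}\tag{4.9}
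$$

Write $a=Q_1^-=(\Phi_1,c_{AB},M)$. For $f\in\mathcal K_n$ and $g\in\mathcal K_{n+1}$, define the trilinear form

$$
t(a;f,g)=\langle g\cdot A_{n+2,n}(a)f\rangle.
$$

*Boost invariance.* Take a regular solution whose news is supported inside $(u_0,u_f)$. The boost variation solves the linearized field equations. It acts on the initial and final charges by Eqs. (3.2), because these charges are the data at $u=0$ of nonradiative solutions. Integrating Eq. (3.2b) by parts gives

$$
\delta\mu_j=\mathcal B_2\mu_j-(j+1)z\mu_j=\mathcal B_{1-j}\mu_j.
$$

Vary Eq. (4.7) with $k=n+2$, and keep the terms linear in the news. Any finite set of moments can be prescribed independently, so we may take $\mu_j=\delta_{jn}f$ for $j\le n+1$. This gives

$$
\mathcal B_{n+2}A_{n+2,n}(a)f=A_{n+2,n}(\delta a)f+A_{n+2,n}(a)\mathcal B_{1-n}f,
$$

where $\delta a=(\mathcal B_1\Phi_1,\mathcal B_1c_{AB},\mathcal B_3M)$. Pairing with $g$, we obtain

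$$
t(\delta a;f,g)+t(a;\mathcal B_{1-n}f,g)+t(a;f,\mathcal B_{-n}g)=0.\tag{4.10}
$$

By (i), all the arguments remain in their finite-dimensional spaces.

*Reduction to the four-momentum.* Move the angular derivatives off $a$ by integrating by parts:

$$
t=\big\langle\Phi_1\,\tau_\Phi(f,g)+c_{AB}\,\tau_c^{AB}(f,g)+M\,\tau_M(f,g)\big\rangle.
$$

Each $\tau$ is bilinear and rotation covariant, so its values have multipoles $\ell\le2n-1$. The three components of $a$ are arbitrary. Hence Eq. (4.10) implies

$$
\mathcal B_w\tau(f,g)=\tau(\mathcal B_{1-n}f,g)+\tau(f,\mathcal B_{-n}g),
$$

with $w=1$ for $\tau_\Phi$ and $\tau_c$, and $w=-1$ for $\tau_M$. The span of the values of each $\tau$ is thus invariant under $\mathcal B_w$. By (ii), $\tau_\Phi=0$ and $\tau_c=0$, while $\tau_M$ has only $\ell\le1$. Therefore $t$ depends on $a$ only through $P^\mu$, and does so linearly.

*Evaluation.* The form $t'(P;f,g)=\langle g\cdot\Sigma_n(pf)\rangle$ also satisfies Eq. (4.10). This follows from Eq. (3.6) and the product rule

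$$
(\mathcal B_{-1}p)f+p\,\mathcal B_{1-n}f=\mathcal B_{-n}(pf).
$$

The Schwarzschild calculation in the Appendix shows that $t=t'$ when $\mathbf P=0$. Now apply Eq. (4.10) to $t-t'$ at $P^\mu=(1,\mathbf 0)$. The last two terms vanish, so $t-t'$ also vanishes at $\delta P^\mu=(0,\mathbf e)$. Since $\mathbf e$ is arbitrary, $t=t'$ for all $P^\mu$. This proves Eq. (4.9).

#### 3. The complete set of laws

Suppose that $P^\mu\ne0$. Split $\mu_n=\mu_n^<+\mu_n^>$, with $\mu_n^<=\Pi_n\mu_n$. Let $\mathcal D_n^{-1}$ satisfy $\mathcal D_n^{-1}\mathcal D_n=1-\Pi_n$. We extend it and $\Pi_{n+1}$ to nonregular data by discarding the logarithmic terms.

Equation (4.7) with $k=n+1$ gives

$$
\mu_n^>=\mathcal D_n^{-1}\Big[Z_{n+1}-\sum_{j<n}A_{n+1,j}\,\mu_j\Big].\tag{4.11a}
$$

For $n=0$ this is the whole moment. For $n\ge1$, apply $\Pi_{n+1}$ to Eq. (4.7) with $k=n+2$. The term in $\mu_{n+1}$ drops out by Eq. (4.8), and Eq. (4.9) gives

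$$
\mu_n^<=\frac1p\,\Sigma_n^{-1}\Pi_{n+1}\Big[Z_{n+2}-\sum_{j<n}A_{n+2,j}\,\mu_j-A_{n+2,n}\,\mu_n^>\Big].\tag{4.11b}
$$

For timelike $P^\mu$, the function $p$ has no zeros. For any other nonzero $P^\mu$, its zero set has empty interior. Multiplication by $p$ is then still injective on $\mathcal K_n$, and $1/p$ denotes a linear left inverse.

Induction on $n$ now gives $\mu_n=\sum_{k\le n+2}C_kZ_k$, with $C_k$ depending only on $Q^-$. This is Eq. (4.4), with $\mathcal F=-\sum_kC_k\mathcal F_k$, and it proves statement 1.

#### 4. Sharpness

For $n\ge1$, choose a nonzero $f\in\mathcal K_n$. Take $\nu=\epsilon\,b(u)f$, where $b$ is smooth and compactly supported, with $\int du\,(-u)^jb/j!=\delta_{jn}$ for $j\le n+1$. Then $\mu_n=\epsilon f$, while Eq. (4.7) gives $\Delta Q_k=O(\epsilon^2)$ for $k\le n+1$. No law of order $n+1$ can hold.

If $P^\mu=0$, Eq. (4.9) shows that $A_{n+2,n}f$ has only multipoles $\ell\ge n+1$. It therefore equals $-\mathcal D_{n+1}f'$ for some pair $f'$. Add to $\nu$ a burst with $\mu_j=\epsilon\,\delta_{j,n+1}f'$ for $j\le n+1$. Then $\Delta Q_{n+2}=O(\epsilon^2)$ as well, which proves statement 2.

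For Minkowski data, only the operators $\mathcal D_j$ survive in Eq. (4.7), and $\mathcal D_jf=0$ for all $j\ge n$. The first burst above then has $\Delta Q_k=O(\epsilon^2)$ for every $k$. This proves statement 3.

#### 5. The monopole of the subleading breathing memory

We write out the first new law for regular solutions. Equation (2.4b) gives

$$
\partial_u\Phi_2=-\tfrac12\eth^2\Phi_1,
$$

$$
\partial_u\Phi_3=-\tfrac14(\eth^2+2)\Phi_2+\tfrac12M\Phi_1+\tfrac14c^{AB}\eth_A\eth_B\Phi_1+\tfrac12\eth_Bc^{AB}\eth_A\Phi_1+\tfrac18\Phi_1\eth_A\eth_Bc^{AB}.
$$

Introduce the Moreschi mass aspect $\mathfrak m=M-\frac14\eth_A\eth_Bc^{AB}$, which obeys $\partial_u\mathfrak m=-\mathcal E$. Averaging the two equations gives

$$
\partial_u\langle\Phi_2\rangle=0,\qquad 2\partial_u\langle\Phi_3\rangle=\langle\mathfrak m\Phi_1-\Phi_2\rangle.
$$

Let $\mathfrak m^-$ be the initial value of $\mathfrak m$. Its average is $P^0$, so we can solve $\eth^2\chi=\mathfrak m^--P^0$. Define

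$$
\mathcal Q=\big\langle2\Phi_3+u\Phi_2-u\,\mathfrak m\Phi_1+\chi\,(2\Phi_2+u\,\eth^2\Phi_1)\big\rangle.\tag{4.12}
$$

Differentiating, we find

$$
\partial_u\mathcal Q=-uP^0\langle\nu^S\rangle+u\big\langle(\mathfrak m^--\mathfrak m)\nu^S+\mathcal E\Phi_1\big\rangle.
$$

Thus $\mathcal Q$ is conserved in the absence of radiation, and for $P^0\neq0$

$$
\langle\mu_1^S\rangle=\frac1{P^0}\left[\Delta\mathcal Q-\int_{u_0}^{u_f}du\;u\,\big\langle(\mathfrak m^--\mathfrak m)\,\nu^S+\mathcal E\,\Phi_1\big\rangle\right].\tag{4.13}
$$

The subleading observable of Ref. [11] is $-2\mu_1^S/\Omega$, with the origin of $u$ at the midpoint of the interval. Equation (4.13) therefore answers the question raised there. The factor $1/P^0$ explains why the law has no flat-space counterpart.

### D. Summary and discussion

Equations (4.11) give a law for every multipole of every moment. We note three consequences for $P^\mu\ne0$.

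*The nonradiative states determine the waveform perturbatively.* Consider two bursts on $[u_0,u_f]$ that are formal power series in an amplitude $\epsilon$, without constant term. Suppose that they have the same initial and final charges. Then they coincide.

If they did not, they would first differ at some order $\epsilon^i$. Their fluxes would agree through that order, being at least quadratic in the news. Equation (4.4) would then force every moment of the order-$\epsilon^i$ difference to vanish. By the Weierstrass approximation theorem that difference is zero, a contradiction.

*Finitely many charges distinguish weak bursts in a finite-dimensional family.* Let $W$ be a finite-dimensional vector space of bursts, and fix $Q^-$. There are $K$ and $E_0>0$ with the following property. A burst in $W$ that radiates less energy than $E_0$ is the only member of $W$, of any amplitude, with its final charges $Q_1,\dots,Q_K$.

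To prove this, note that the linear map $\nu\mapsto(Z_k)_{k\ge1}$ is injective. Some $\dim W$ linear functionals of the final charges therefore define a polynomial map on $W$ with invertible derivative at zero. This map is injective near zero. The radiated energy $\int du\,\langle\mathcal E\rangle$ is a positive-definite quadratic form on $W$, and it is fixed by $\Delta Q_1$. Any other burst with the same charges thus lies in the same neighborhood.

The Jacobian of this map is a nonzero polynomial. The charges are therefore also local coordinates on $W$ at any amplitude, outside a proper algebraic subset.

*Most memory-less charges carry memory.* For regular solutions and $n\ge1$, we count the linear functionals of $\Delta Q_1,\dots,\Delta Q_{n+2}$ that have no term linear in the news, modulo those of lower order.

If $Z_1=\dots=Z_{n+1}=0$, then $\mu_j=0$ for $j<n$ and $\mu_n\in\mathcal K_n$. The possible values of $Z_{n+2}$ are then the pairs with $\ell\ge n+1$, together with $\Sigma_n(p\,\mathcal K_n)$. The number of new functionals is the codimension of this space,

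$$
\dim\mathcal K_{n+1}-\dim\mathcal K_n.
$$

This equals $2n+1$ for the scalar, plus $2(2n+1)$ for the tensor when $n\ge2$. It is the number of $\ell=n$ Newman-Penrose constants for linear fields on the Schwarzschild background [16, 18, 19], and we see that the count is the same for every initial state with $P^\mu\neq0$. The other $\dim\mathcal K_n$ low multipoles of $Q_{n+2}$ record the missing memory.

## V. Conclusions

We have shown that every breathing and tensor memory effect in Brans-Dicke theory is constrained by an exact flux-balance law, provided that the Bondi four-momentum is nonzero. This completes the laws of Refs. [9, 11] at all orders. It also supplies the multipoles missing from the laws of Refs. [5, 7] in general relativity. The order of the required charges is optimal, and the condition on the four-momentum is necessary at that order.

The result has three limitations. The coefficients of the charges depend on the initial state. As with ordinary memory, the final charges must be supplied by the dynamics of the source. We also have not identified asymptotic symmetries generated by the new charges.

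It remains open whether the initial and final states determine an arbitrary burst of finite amplitude. We have proved this only to all orders in the amplitude, and for weak bursts in finite-dimensional families.

## Appendix: Perturbations of the Schwarzschild solution

Take $M$ constant and all other data zero, and linearize within the regular solutions. The scalar and tensor perturbations decouple. Equations (2.3b) and (2.4) become

$$
\partial_r(r^4\partial_rU_A)=-r^2\eth^B\partial_rH_{AB},
$$

$$
r\partial_r(r\partial_uH_{AB})=\tfrac12\partial_r[(r^2-2Mr)\partial_rH_{AB}]-\partial_r(r^2\eth_{\langle A}U_{B\rangle}),
$$

$$
2r\partial_r(r\partial_u\Phi)=\partial_r[(r^2-2Mr)\partial_r\Phi]+\eth^2\Phi.
$$

The first equation gives

$$
U_A=\frac{2L_A}{r^3}+\sum_{k\ne2}\frac{k\,\eth^BH^{(k)}_{AB}}{(k-2)(k+1)\,r^{k+1}},
$$

where $H^{(1)}=c$. On the multipole $\ell$ we have $\eth_{\langle A}\eth^CH_{B\rangle C}=-\frac12(\ell-1)(\ell+2)H_{AB}$.

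Let $\psi_k$ be a harmonic component of $\Phi_k$ (for $s=0$) or of $k(k-1)H^{(k)}_{AB}$ (for $s=2$). For $k\ge s+1$ we obtain

$$
\partial_u\psi_{k+1}=\alpha_k\psi_k+M\gamma_k\psi_{k-1},\qquad \alpha_k=\frac{(\ell-k+1)(\ell+k)}{2(k-s)},\qquad \gamma_k=\frac{(k-1)(k+s-1)}{k-s},\tag{A1}
$$

with $\psi_s=0$. This is the Bardeen-Press equation [16], expanded in $1/r$. The tensor recurrence begins with

$$
\partial_uH^{(3)}_{AB}=-\eth_{\langle A}L_{B\rangle}+\tfrac12Mc_{AB}.\tag{A2}
$$

The linearized hierarchy thus has the form $\partial_u\delta y=(J_0+MJ_1)\delta y+\mathcal D_0\nu$, where

$$
\mathcal D_0\nu=\big(\nu^S,\ \nu^T_{AB},\ \tfrac14\eth^A\eth^B\nu^T_{AB}\big)
$$

has weight one. The operator $J_0$ connects weight $k$ to $k+1$, and $J_1$ connects $k$ to $k+2$. Consequently $A_{k,j}$ is the weight-$k$ component of $(J_0+MJ_1)^j\mathcal D_0$.

*The operators $\mathcal D_n$.* These equal $J_0^n\mathcal D_0$. The operator $\mathcal D_0$ is injective, and the scalar part of $\mathcal D_1$ is $-\eth^2/2$.

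For the tensor part, let $\kappa=(\ell+2)!/(\ell-2)!$. An electric shear $c_{AB}=\eth_{\langle A}\eth_{B\rangle}Y_{\ell m}$ produces the mass-aspect perturbation $\kappa Y_{\ell m}/8$. Equation (2.5b) then gives $\partial_uL_A=-\kappa\,\eth_AY_{\ell m}/24$.

A magnetic shear $c_{AB}=\epsilon_{C(A}\eth_{B)}\eth^CY_{\ell m}$ leaves the mass aspect unchanged. It gives $\partial_uL_A=\kappa\,\epsilon_{CA}\eth^CY_{\ell m}/24$.

Thus $\mathcal D_1$ is injective on tensors. By Eq. (A2), the tensor eigenvalue of $\mathcal D_2$ is $d_{2\ell}=\eta\kappa/4$. The recurrence $d_{n\ell}=\alpha_nd_{n-1,\ell}$, started from $d_{0\ell}=1$ for scalars and from $d_{2\ell}$ for tensors, gives Eq. (4.8). In all cases $\ker\mathcal D_n=\mathcal K_n$.

*The operator $A_{n+2,n}$.* This is the sum of the products that contain one factor of $MJ_1$ and $n-1$ factors of $J_0$. Take $s\le\ell\le n-1$. Because $\alpha_{\ell+1}=0$, the operator $J_0$ cannot connect weight $\ell+1$ to $\ell+2$. The factor $J_1$ must therefore connect either $\ell$ to $\ell+2$, or $\ell+1$ to $\ell+3$.

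The two contributions add to

$$
M\,d_{\ell\ell}\left(\frac{\gamma_{\ell+1}}{\alpha_\ell}+\frac{\gamma_{\ell+2}}{\alpha_{\ell+2}}\right)\prod_{k=\ell+2}^{n+1}\alpha_k,\tag{A3}
$$

where the first term is absent for $\ell=s$. Including that case, the bracket equals

$$
\frac{\ell^2-s^2}{\ell+1-s}-(\ell+s+1)=-\frac{2\ell+1}{\ell+1-s}.
$$

The other factors are

$$
d_{\ell\ell}=\eta\,\frac{(2\ell)!}{2^\ell(\ell-s)!},\qquad \prod_{k=\ell+2}^{n+1}\alpha_k=\frac{(-1)^{n-\ell}(n-\ell)!\,(n+\ell+1)!\,(\ell+1-s)!}{2^{n-\ell}(2\ell+1)!\,(n+1-s)!}.
$$

Hence Eq. (A3) equals $M\sigma_{n\ell}$. This is Eq. (4.9) for $\mathbf P=0$, as required in Sec. IV C 2.

*A direct check away from spherical symmetry.* Take $c_{AB}=\Phi_1=0$ and an arbitrary $M(x^A)$, so that $L_A=-u\,\eth_AM/3$. To first order in $M$, Eq. (2.4b) gives

$$
6\partial_u\Phi_4=-(\eth^2+6)\Phi_3+8M\Phi_2-6L^A\eth_A\Phi_1
$$

for a scalar perturbation. Combining this with the equations of Sec. IV C 5, we find for $f\in\mathcal K_2$

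$$
A_{4,2}f=-\tfrac1{12}(\eth^2+6)(Mf)-\tfrac23M\eth^2f-\tfrac13\eth^AM\,\eth_Af.
$$

If $f$ is a dipole and $M$ has multipole $L$, the multipole-$J$ part of this expression is that of $Mf$ times

$$
\tfrac14J(J+1)-\tfrac16L(L+1)+\tfrac12.
$$

The factor vanishes for $(L,J)=(2,1)$ and $(3,2)$. The higher multipoles of $M$ therefore drop out for $J\le2$, as Eq. (4.9) requires.
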